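\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumitem, fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\frakw}{{\mathfrak w}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\Nm}{N}
\numberwithin{equation}{section}

\title{Nonabelian Cohen--Lenstra groups as class tower groups of CM fields}
\author{Claude}
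\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an odd prime $p$, we determine up to isoclinic covers which finite $p$-groups with an admissible involution are $p$-class tower groups of CM fields not containing $\mu_p$. The only condition is the relation bound that underlies the imaginary nonabelian Cohen--Lenstra heuristics. In particular, every finite Schur $\sigma$-group is isoclinic to the $p$-class tower group of a CM field. For groups of exponent $p$ or of class at most two, the classification holds up to isomorphism. The proof replaces Ozaki's stable base change, which does not exist for CM fields with nontrivial minus $p$-class group, by a stable base change for ramified extensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime. Koch and Venkov \cite{KV} showed that the $p$-class tower group of an imaginary quadratic field is a Schur $\sigma$-group, and Boston, Bush and Hajir \cite{BBH} predicted how often each such group occurs. Liu and Willyard \cite{LW}, building on \cite{LWZB}, extended this picture to imaginary Galois extensions of $\Q$. They proved that the unramified Galois groups have presentations of a particular shape, and conjectured that these groups are distributed like random groups with such presentations. Willyard \cite{Wil} extended the presentations and the conjecture to arbitrary base fields.

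These conjectures contain a qualitative assertion, namely that the shape of the presentation is the only constraint. Over $\F_q(t)$ with $q$ large, the assertion is supported by the moment computations in \cite{EVW, BW, LWZB, LL, LW}. Over number fields, the main realization result is Ozaki's theorem \cite{Oz} that every finite $p$-group is the $p$-class tower group of some number field; see \cite{HMR, MS, Kim} for refinements. The fields in that theorem are not subject to the imaginary constraint. The fields that are subject to it are the CM fields, that is, the imaginary quadratic extensions of totally real fields. For them Ozaki's method meets two obstacles.
\begin{enumerate}
\item The method uses units to remove unwanted unramified extensions. A CM field has no units of infinite order on which complex conjugation acts by inversion.
\item The method repeatedly enlarges the base field without changing the tower group. A nontrivial minus $p$-class group grows in every totally real cyclic base change of degree $p$ (Proposition~\ref{prop:growth}).
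\end{enumerate}
In this paper we get around both obstacles, and show that up to isoclinism the presentation is the only constraint on finite tower groups of CM fields.

\subsection{Main results}

Let $\Gamma=\{1,\sigma\}$. A \emph{$p$-$\Gamma$-group} is a finite $p$-group with an action of $\Gamma$. It is \emph{admissible} if it is generated by the elements $g^{-1}\sigma(g)$, or equivalently if $\sigma$ inverts its abelianization. Put
\[
d(G):=\dim H^1(G,\F_p), \qquad r^-(G):=\dim H^2(G,\F_p)^-,
\]
where the minus sign denotes the part on which $\sigma$ acts by $-1$. An admissible $p$-$\Gamma$-group satisfies $r^-(G)\geq d(G)$, and we call it \emph{balanced} if equality holds.

For a CM field $K$, let $G(K)$ be the Galois group of the maximal unramified pro-$p$ extension of $K$, with $\sigma$ acting through a complex conjugation. Suppose that $G(K)$ is finite. Then it is admissible exactly when the real subfield of $K$ has class number prime to $p$. In that case the presentation theorems say that $G(K)$ is balanced, provided $\mu_p\not\subset K$ (Proposition~\ref{prop:bound}).

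Fix a CM field $K_0$, with maximal real subfield $F_0$, such that
\begin{equation}\label{eq:K0}
p\nmid h(K_0) \quad\text{and}\quad K_0\not\subset F_0(\mu_p).
\end{equation}
One may take $K_0=\Q(i)$ for every $p$. We say that $G$ is \emph{realized over $K_0$} if there are infinitely many totally real fields $F\supset F_0$, all of the same degree, with $G(K_0F)\simeq_\Gamma G$ and $\mu_p\not\subset K_0F$.

An \emph{isoclinic cover} of an admissible $p$-$\Gamma$-group $G$ is an admissible $p$-$\Gamma$-group $\widehat G$ with a $\Gamma$-equivariant surjection $\widehat G\to G$ that is injective on $[\widehat G,\widehat G]$. The two groups then have the same commutator subgroup, the same quotient by the center, and the same commutator map, so they are isoclinic in the sense of P.~Hall. The basic examples are the fiber products
\[
G_n:=G\times_{G^{\ab}}(\Z/p^n\Z)^{d(G)},
\]
formed with any surjection $(\Z/p^n\Z)^{d(G)}\to G^{\ab}$ and with $\sigma$ inverting the second factor.

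\begin{theorem}\label{thm:main}
For an admissible $p$-$\Gamma$-group $G$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $G$ is balanced.
\item Some isoclinic cover of $G$ is $\Gamma$-isomorphic to $G(K)$ for a CM field $K$ with $\mu_p\not\subset K$.
\item For every $K_0$ satisfying \eqref{eq:K0}, and every $n$ such that $p^n$ is at least the exponent of $G$, the group $G_n$ is realized over $K_0$.
\end{enumerate}
\end{theorem}

For the fields in (c), the $p$-class tower is the compositum of an unramified $G$-extension and the Hilbert $p$-class field, and its Galois group over the latter is $[G,G]$.

For many groups no cover is needed. A \emph{basis} of $G$ is a tuple of nontrivial elements $x_1,\ldots,x_d$ such that $G^{\ab}$ is the direct sum of the subgroups generated by their images, and each $x_i$ has the same order as its image. Not every $p$-group has a basis.

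\begin{theorem}\label{thm:exact}
Every balanced admissible $p$-$\Gamma$-group that has a basis is realized over $K_0$. In particular, an admissible $p$-$\Gamma$-group of exponent $p$, or of nilpotency class at most $2$, is the $p$-class tower group of a CM field not containing $\mu_p$ if and only if it is balanced.
\end{theorem}

The presentations in \cite{Wil} also allow split primes. For a finite set $\Sigma$ of finite primes of the real subfield of $K$, let $G^\Sigma(K)$ be the quotient of $G(K)$ in which all primes above $\Sigma$ split completely.

\begin{theorem}\label{thm:split}
Every admissible $p$-$\Gamma$-group $G$ is $\Gamma$-isomorphic to $G^\Sigma(K)$ for some CM field $K$ with $\mu_p\not\subset K$ and some $\Sigma$. The least possible value $t(G)$ of $|\Sigma|$ satisfies
\[
r^-(G)-d(G)\leq t(G)\leq r^-(G),
\]
and the first inequality is an equality if $G$ has a basis.
\end{theorem}

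A \emph{Schur $\sigma$-group} is a finitely generated pro-$p$ $\Gamma$-group $\calG$ whose abelianization is finite and inverted by $\sigma$, and such that $H^2(\calG,\F_p)=H^2(\calG,\F_p)^-$ has dimension $d(\calG)$. These are the groups of the imaginary quadratic heuristics.

\begin{corollary}\label{cor:Schur}
Let $\calG$ be a Schur $\sigma$-group, with lower central series $\gamma_j(\calG)$.
\begin{enumerate}
\item For every $k\geq1$, an isoclinic cover of $\calG/\gamma_{2k}(\calG)$ is realized over $K_0$.
\item If $\calG$ is finite, then an isoclinic cover of $\calG$ is realized over $K_0$, and $\calG\simeq_\Gamma G^\Sigma(K)$ for a CM field $K$ and a set $\Sigma$ of at most two primes.
\end{enumerate}
\end{corollary}

These are existence results in which the totally real base field varies. They do not prove the conjectured densities, and they do not realize a finite nonabelian Schur $\sigma$-group itself as $G(K)$; see \S\ref{ss:limits}.

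\subsection{Methods and outline of the paper}

We first construct a \emph{ramified} $G$-extension $M/K$ with $p\nmid h(M)$. It is ramified above $d(G)$ primes of the real subfield, with inertia groups generated by the elements of a basis. The ramification is removed only at the end. The main new point is Proposition~\ref{prop:base-change}: the tame relations at these $d(G)$ primes do the work of the missing units, so that the condition $p\nmid h(M)$ survives suitable totally real base changes.

The other ingredients are adapted from earlier work. We build the group in layers as in the Scholz--Reichardt theorem. From \cite{Oz} and \cite{HMR} we take the ideas of enlarging the base field to obtain free summands of the unit group (``Minkowski units''), of using these summands to control ray class groups, and of absorbing ramification by base change. In our setting the summands are generated by units fixed by $\sigma$, so they only remove extensions on which $\sigma$ acts trivially. The remaining extensions are excluded because $G$ is balanced.

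The group theory is in \S\ref{sect:groups}, the units are studied in \S\ref{sect:units}, and base change in \S\ref{sect:base}. We prove Theorem~\ref{thm:exact} in \S\ref{sect:exact} and deduce the other results in \S\ref{sect:main}. In \S\ref{sect:comparison} we compare them with earlier theorems and conjectures.

\subsection{Notation}

A $\Z_p[\Gamma]$-module $X$ is the sum of its \emph{even} part $X^+$ and its \emph{odd} part $X^-$. We write $H_2(G)$ for $H_2(G,\Z)$, and $\dim$ for dimension over $\F_p$. Since $p$ is odd, taking $\sigma$-fixed points preserves surjections of pro-$p$ $\Gamma$-groups. For a number field $F$ we write $G_F$ for its absolute Galois group and $h(F)$ for its class number. For a finite prime $v$ we write $\Nm v$ for its norm and $I_v\subset D_v\subset G_F$ for chosen inertia and decomposition groups. We fix an isomorphism $\mu_p\simeq\F_p$ of abstract groups.

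\section{Balanced groups}\label{sect:groups}

Let $G$ be an admissible $p$-$\Gamma$-group. In the universal coefficient sequence
\begin{equation}\label{eq:UCT}
0\to\Ext(G^{\ab},\F_p)\to H^2(G,\F_p)\to\Hom(H_2(G),\F_p)\to0,
\end{equation}
the first term is odd of dimension $d(G)$. Hence
\begin{equation}\label{eq:balanced}
G\text{ is balanced}\iff H_2(G)^-=0.
\end{equation}
For example, an abelian admissible group is balanced, since $H_2(G)=\wedge^2G$ is even.

\begin{lemma}\label{lem:isoclinic}
An isoclinic cover $\widehat G$ of $G$ is balanced if and only if $G$ is. If $p^n$ is at least the exponent of $G$, then $G_n$ is an isoclinic cover of $G$ that has a basis.
\end{lemma}

\begin{proof}
The kernel $A$ of $\widehat G\to G$ embeds in $\widehat G^{\ab}$, so it is central and odd. In Ganea's exact sequence
\[
A\otimes\widehat G^{\ab}\to H_2(\widehat G)\to H_2(G)\to A\to\widehat G^{\ab},
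\]
the first term is even and the last map is injective. So $H_2(\widehat G)^-\simeq H_2(G)^-$.

The commutator subgroup of $G_n$ is $[G,G]\times 0$, so $G_n^{\ab}=(\Z/p^n\Z)^{d(G)}$. Since $G_n$ has exponent dividing $p^n$, any lifts of the standard generators form a basis.
\end{proof}

The next lemma provides the layers of our induction.

\begin{lemma}\label{lem:layer}
Let $G$ be a nonabelian balanced admissible $p$-$\Gamma$-group with a basis. There are an even integer $k\geq2$ with $\gamma_{k+2}(G)=1$ and a $\sigma$-fixed element $z\in\gamma_k(G)$ of order $p$ with the following properties.
\begin{enumerate}
\item The normal closure $Z$ of $z$ is elementary abelian, with $Z^+=\langle z\rangle$ and $Z^-=[z,G]$. The subgroup $Z^-$ is central in $G$.
\item The group $\overline G:=G/Z$ is balanced, and the basis of $G$ maps to a basis of $\overline G$.
\end{enumerate}
\end{lemma}

\begin{proof}
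The element $\sigma$ acts on $\gamma_j(G)/\gamma_{j+1}(G)$ by $(-1)^j$. Let $k$ be the largest even integer with $\gamma_k(G)\neq1$. Then $\gamma_k(G)$ has a nontrivial even quotient, so it contains a $\sigma$-fixed element $z$ of order $p$. The group $\gamma_{k+1}(G)$ is central and odd. So $g\mapsto[z,g]$ is a homomorphism to $\gamma_{k+1}(G)$, and $[z,g]^p=[z^p,g]=1$. This gives (1).

In the exact sequence $H_2(G)\to H_2(\overline G)\to Z/[Z,G]$ the outer terms are even, so $\overline G$ is balanced. The last claim holds because $Z\subset[G,G]$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $G$ be an admissible $p$-$\Gamma$-group. There is a central extension $1\to A\to\widehat G\to G\to1$ of $p$-$\Gamma$-groups such that $\widehat G$ is admissible, is balanced and has a basis, and $A$ is odd and generated by $r^-(G)$ elements. If $G$ has a basis, then $r^-(G)-d(G)$ elements suffice.
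\end{lemma}

\begin{proof}
Choose generators $x_1,\ldots,x_d$ of $G$ with $d=d(G)$, taking a basis if there is one. Let $e_i$ be the order of $x_i$. Let $\Pi$ be the free pro-$p$ product of $2d$ cyclic groups $\langle y_i\rangle$, $\langle y_i'\rangle$ of order $e_i$, with $\sigma$ exchanging $y_i$ and $y_i'$. In positive degrees the cohomology of $\Pi$ is the direct sum of that of the factors \cite[Chapter IV, \S1]{NSW}. So $H^1(\Pi,\F_p)^-$ and $H^2(\Pi,\F_p)^-$ have dimension $d$.

Let $R$ be the kernel of the equivariant surjection $\Pi\to G$ with $y_i\mapsto x_i$. Let $R_0$ be the closed normal subgroup of $\Pi$ generated by the $\sigma$-fixed elements of $R$. Put $\widehat G=\Pi/R_0$ and $A=R/R_0$. The involution $\sigma$ has no nontrivial fixed point on $A$, so $A$ is abelian and odd. Therefore $g$ and $\sigma(g)$ act in the same way on $A$ for every $g\in G$. Since $G$ is admissible, $A$ is central.

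The group $\widehat G^{\ab}$ is odd, and it is the quotient of $\Pi^{\ab}$ by an even subgroup. So it equals $\bigoplus_i\Z/e_i\Z$, and the images of the $y_i$ form a basis. The group $\widehat G$ is nilpotent with finite abelianization, so it is finite. An odd $\Pi$-invariant character of $R_0$ is zero. By the five-term sequence, $H^2(\widehat G,\F_p)^-$ therefore embeds in $H^2(\Pi,\F_p)^-$, so $\widehat G$ is balanced.

The five-term sequence for $\Pi\to G$ gives
\[
\Hom(A,\F_p)=\bigl(H^1(R,\F_p)^{\Pi}\bigr)^-\simeq\ker\bigl(H^2(G,\F_p)^-\to H^2(\Pi,\F_p)^-\bigr).
\]
This has dimension at most $r^-(G)$. If the $x_i$ form a basis, then the subspace $\Ext(G^{\ab},\F_p)$ in \eqref{eq:UCT} maps injectively to $\bigoplus_iH^2(\langle x_i\rangle,\F_p)$. In that case the kernel has dimension $r^-(G)-d$.
\end{proof}

\section{Units and auxiliary primes}\label{sect:units}

In \S\S\ref{sect:units}--\ref{sect:exact}, the letter $F$ denotes a field obtained from $F_0$ by finitely many cyclic extensions of degree $p$, and $K:=K_0F$. The field $F$ is totally real. Since $[K_0(\mu_p):F_0]$ is prime to $p$, we have $K\not\subset F(\mu_p)$. In particular $\mu_p\not\subset K$, and so
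\begin{equation}\label{eq:no-odd-units}
(\calO_K^\times\otimes\Z_p)^-=0.
\end{equation}

Let $G$ be an admissible $p$-$\Gamma$-group. A \emph{$G$-extension over $F$} is a surjection $\varphi:G_F\to G\rtimes\Gamma$ whose projection to $\Gamma$ cuts out $K$. We write $M$ for the field that $\varphi$ cuts out.

A normal subgroup of $G\rtimes\Gamma$ that is not contained in $G$ contains $\sigma$, and so is the whole group. Thus \emph{$M$ is linearly disjoint from every Galois extension of $F$ that does not contain $K$}. It follows that $\mu_p\not\subset M$, and that $p\nmid h(M)$ implies $p\nmid h(F)$.

Put $E:=\calO_M^\times/p$. Let $P$ be the permutation module of $G\rtimes\Gamma$ over $\F_p$ on the cosets of $\Gamma$. It is projective and injective. We identify it with $\F_p[G]$, where $G$ acts by left multiplication and $\sigma$ acts through its action on $G$. Let $I\subset P$ be the augmentation ideal, and put $\nu:=\sum_{g\in G}g$.

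\subsection{Ray class groups}

Let $w\nmid p$ be a prime of $F$ that is unramified in $M$, with $\Nm w\equiv1\bmod p$. Reduction gives a $G\rtimes\Gamma$-homomorphism
\[
\theta_w:E\longrightarrow(\calO_M/w\calO_M)^\times/p.
\]
Choose a prime $\frakw$ of $M$ above $w$. The $p$-th power residue symbol at $\frakw$ identifies the target with $P$ if the Frobenius of $\frakw$ is $\sigma$, and with $\F_p[G\rtimes\Gamma]$ if the Frobenius is trivial.

Let $X_w$ be the Galois group of the maximal abelian $p$-extension of $M$ unramified outside $w$. By class field theory,
\begin{equation}\label{eq:ray}
\text{if $p\nmid h(M)$, then $X_w$ is generated by inertia groups and } X_w/pX_w\simeq\coker\theta_w.
\end{equation}

\begin{lemma}\label{lem:Chebotarev}
\leavevmode
\begin{enumerate}
\item Every $G\rtimes\Gamma$-homomorphism $E\to P$ equals $\theta_w$ for infinitely many primes $w$ with Frobenius $\sigma$ and $\Nm w\equiv1\bmod p$.
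\item Let $e>1$ be a power of $p$. Every $G\rtimes\Gamma$-homomorphism $E\to\F_p[G\rtimes\Gamma]$ equals $\theta_w$ for infinitely many primes $w$ that split completely in $M(\mu_e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) put $e=p$. By Frobenius reciprocity, the given homomorphism corresponds to a linear form $\lambda$ on $E$, which is $\sigma$-invariant in case (1). We need the residue symbol at $\frakw$ to equal $\lambda$.

Let $\Omega:=M(\mu_e,E^{1/p})$. Since $\mu_p\not\subset M$, an element of $M$ that has a $p$-th root in an abelian extension of $M$ has one in $M$. So $\Gal(\Omega/M(\mu_e))=\Hom(E,\mu_p)$ by Kummer theory. In case (2), take primes with Frobenius $\lambda$ in $\Gal(\Omega/F)$.

In case (1), the fields $M$ and $F(\mu_p)$ are linearly disjoint over $F$. So there is an involution $s\in\Gal(\Omega/F)$ that restricts to $\sigma$ on $M$ and fixes $\mu_p$. It commutes with $\lambda$. Take primes with Frobenius $s\lambda^{(p+1)/2}$. The Frobenius over $M$ is then the square of this element, which is $\lambda$.
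\end{proof}

\subsection{Projective summands of the unit group}

The following is a $\Gamma$-equivariant version of the count of Minkowski units in \cite{Oz,HMR}.

\begin{lemma}\label{lem:units}
Suppose that $p\nmid h(M)$ and that at most $2d(G)$ primes of $K$ ramify in $M$. If $[F:\Q]$ is large enough in terms of $G$, then $E$ has a direct summand isomorphic to $P^{|G|}$.
\end{lemma}

\begin{proof}
Let $U_M$ be the group of unit id\`eles and $C_M$ the id\`ele class group. The subgroup $U_M/\calO_M^\times$ of $C_M$ has index $h(M)$, so the two groups have the same Tate cohomology as $G$-modules. By Tate's theorem we obtain exact sequences
\[
\widehat H^{i-3}(G,\Z)\to\widehat H^i(G,\calO_M^\times)\to\widehat H^i(G,U_M).
\]
For $i=0,1$ the order of the last group is at most the product of the ramification indices of $M/K$, which is at most $|G|^{2d(G)}$. Since $\calO_M^\times$ has no $p$-torsion, it follows that $\dim\widehat H^0(G,E)\leq c$ for a constant $c$ depending only on $G$.

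We have $\dim E=|G|[F:\Q]-1$. The module $E$ embeds in a free $\F_p[G]$-module of rank $\dim E^G$. Therefore
\[
\dim\nu E\geq\dim E^G-c\geq[F:\Q]-1-c.
\]
So for large $[F:\Q]$ there are $\varepsilon_1,\ldots,\varepsilon_{|G|}\in E$ such that the $\nu\varepsilon_j$ are linearly independent. By \eqref{eq:no-odd-units} the space $\nu E$ is even, so we may replace each $\varepsilon_j$ by its even part. The resulting map $P^{|G|}\to E$ is injective on $G$-invariants, hence injective. It splits because $P$ is an injective module.
\end{proof}

\section{Base change for ramified extensions}\label{sect:base}

\subsection{The stability result}

\begin{proposition}\label{prop:base-change}
Let $G$ be admissible and balanced, and let $\varphi$ be a $G$-extension over $F$ with $p\nmid h(M)$. Let $S$ be a finite set of primes of $F$, not dividing $p$, above each of which $M/K$ is ramified. Let $v_1,\ldots,v_d\in S$ be primes that split in $K$, such that $|\varphi(I_{v_i})|$ divides $\Nm v_i-1$. Let $\tau_v\in\Hom(D_v,\F_p)$ be given for $v\in S$, and assume:
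\begin{itemize}
\item[$(*)$] for every nonzero $\xi\in\Hom(G,\F_p)$ there is an $i$ such that $\xi\circ\varphi|_{D_{v_i}}$ and $\tau_{v_i}$ are linearly independent.
\end{itemize}
Then there are infinitely many surjections $\tau:G_F\to\F_p$, with $\tau|_{D_v}=\tau_v$ for all $v\in S$, such that the field $F'$ cut out by $\tau$ satisfies $p\nmid h(MF')$. The restriction of $\varphi$ to $G_{F'}$ is a $G$-extension over $F'$.
\end{proposition}

\begin{proof}
\emph{Choice of $\tau$.} Regard each $\tau_v$ as a character of $F_v^\times$. The field obtained from $F(\mu_p)$ by adjoining $p$-th roots of all $S$-units of $F$ does not contain $K$, so it is linearly disjoint from $M$. By the Chebotarev theorem there are infinitely many primes $q\notin S$, with Frobenius $\sigma$ in $M$ and $\Nm q\equiv1\bmod p$, whose $p$-th power residue symbol agrees with $-\sum_{v\in S}\tau_v$ on the $S$-units. Since $p\nmid h(F)$, class field theory gives a character $\tau$ that restricts to the $\tau_v$ and is ramified outside $S$ exactly at $q$.

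Put $M':=MF'$. By linear disjointness, $\Gal(M'/F)=(G\rtimes\Gamma)\times\F_p$, which proves the last claim. By Abhyankar's lemma, $M'/M$ is unramified outside $q$.

\emph{An unramified extension of $M'$ is odd.} Suppose that $p\mid h(M')$. A simple quotient of the $\Gal(M'/F)$-module $\Cl(M')/p$ gives an unramified extension $L/M'$ of degree $p$ that is Galois over $F$. The group $C:=\Gal(L/M')$ is central in $H:=\Gal(L/K)$.

The group $Y:=\Gal(L/M)$ has order $p^2$ and is generated by inertia groups of order $p$. By \eqref{eq:ray} it is a two-dimensional quotient of $P$. Hence $IY=C$ and $I^2Y=0$. So $C$ is a quotient of $I/I^2\simeq G^{\ab}/p$, and is odd. Choose $t\in Y$ with $\tau(t)=1$. Since $IY\neq0$, the map $h\mapsto[h,t]$ defines a nonzero homomorphism $\xi:G=H/Y\to C\simeq\F_p$.

\emph{The tame relations exclude it.} The group $H_0:=\Gal(L/KF')$ is a central extension of $G$ by $C$. Its transgression $H_2(G)\to C$ is $\Gamma$-equivariant, so it vanishes by \eqref{eq:balanced}. Consequently two elements of $H_0$ commute whenever their images in $G$ do.

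Let $y,f\in H$ be a generator of inertia and a Frobenius element at $v_i$. Since $L/M'$ is unramified, $y$ has the same order as its image in $G\times\F_p$, and this order divides $\Nm v_i-1$. The tame relation $fyf^{-1}=y^{\Nm v_i}$ therefore says that $y$ and $f$ commute. Write $y=y_0t^{\tau(y)}$ and $f=f_0t^{\tau(f)}$ with $y_0,f_0\in H_0$. The images of $y_0$ and $f_0$ in $G$ commute, so $[y_0,f_0]=1$. All commutators of $y_0$, $f_0$ and $t$ are central. Written additively, the equation $[y,f]=1$ becomes
\[
\xi(y)\tau(f)-\xi(f)\tau(y)=0.
\]
So $\xi\circ\varphi$ and $\tau$ are linearly dependent on $D_{v_i}$ for every $i$. This contradicts $(*)$.
\end{proof}

\subsection{Models}

For the rest of this section, $G$ is a balanced admissible $p$-$\Gamma$-group with a basis $x_1,\ldots,x_d$, and $e_i$ is the order of $x_i$.

\begin{definition}\label{def:model}
A \emph{model} of $G$ is a $G$-extension $\varphi$ over some $F$, together with a set $T=\{v_1,\ldots,v_d\}$ of $d$ primes of $F$, such that
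\begin{enumerate}
\item $p\nmid h(M)$;
\item each $v_i$ splits in $K$, satisfies $\Nm v_i\equiv1\bmod e_i$, and has $\varphi(I_{v_i})=\langle x_i\rangle$;
\item $M/K$ is unramified outside $T$.
\end{enumerate}
The model is \emph{tight} if $\varphi(D_{v_i})=\langle x_i\rangle$ for all $i$.
\end{definition}

In a model, $\Gal(M/K)$ is generated by inertia groups. Together with (1), this gives $p\nmid h(K)$.

\begin{lemma}\label{lem:enlarge}
If $G$ has a model, then it has tight models over fields of arbitrarily large degree. The same holds if, in place of a model, we are given $\varphi$ and $T$ satisfying (1) and (2) of Definition~\ref{def:model}, such that $M/K$ is ramified outside $T$ above just one prime $w$, with ramification index $p$ and $\Nm w\equiv1\bmod p$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:base-change} with $S=T$ or $S=T\cup\{w\}$. Take each $\tau_{v_i}$ unramified and nonzero, and take $\tau_w$ ramified. Condition $(*)$ holds, since a nonzero $\xi$ is nonzero on some $x_i$, and then $\xi\circ\varphi$ is ramified at $v_i$.

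The primes $v_i$ are inert in $F'$, and the ramification above $w$ disappears by Abhyankar's lemma. So we obtain a model over $F'$. Now repeat the construction. Each step replaces the Frobenius at $v_i$ by its $p$-th power, so the models are eventually tight.
\end{proof}

\begin{proposition}\label{prop:remove}
If $G$ has a model, then $G$ is realized over $K_0$.
\end{proposition}

\begin{proof}
Start from a tight model, and choose $a\geq1$ with $e_i\leq p^a$ for all $i$. We apply Proposition~\ref{prop:base-change} with $S=T$ once for each $j=a,a-1,\ldots,1$. Each $v_i$ will have a unique prime above it at every stage, which we again call $v_i$. Before step $j$ we will have
\begin{equation}\label{eq:invariant}
\varphi(D_{v_i})=\langle x_i\rangle\quad\text{and}\quad|\varphi(I_{v_i})|=\min(e_i,p^j).
\end{equation}
This is true for $j=a$.

Given \eqref{eq:invariant}, let $\eta_i$ be the character $D_{v_i}\to\langle x_i\rangle/\langle x_i^p\rangle=\F_p$. The space $\Hom(D_{v_i},\F_p)$ has dimension $2$, so it contains at least four lines, of which one is unramified. If $e_i\geq p^j$, choose $\tau_{v_i}$ ramified and independent of $\eta_i$. If $e_i<p^j$, then $\eta_i$ is ramified, and we choose $\tau_{v_i}$ unramified and nonzero. In both cases $\tau_{v_i}$ is independent of $\eta_i$. Since $\xi\circ\varphi|_{D_{v_i}}=\xi(x_i)\eta_i$, condition $(*)$ holds.

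Independence also shows that $\ker\tau_{v_i}$ still surjects onto $\langle x_i\rangle$. The image of inertia drops by index $p$ in the first case and is unchanged in the second. So \eqref{eq:invariant} holds over $F'$ with $j-1$ in place of $j$.

After the step $j=1$, the extension $M/K$ is unramified and $p\nmid h(M)$. So $M$ is the $p$-class tower of $K$. Every complex conjugation is conjugate to $\sigma$ in $G\rtimes\Gamma$, so $G(K)\simeq_\Gamma G$. The last step can be made in infinitely many ways, all giving fields of the same degree.
\end{proof}

\section{Proof of the exact realization result: Theorem~\ref{thm:exact}}\label{sect:exact}

By Proposition~\ref{prop:remove}, it suffices to construct a model of each balanced admissible group $G$ with a basis. We use induction on $|G|$. The field $K_0$ gives a model of the trivial group.

\subsection{Abelian groups}

Let $G=\overline G\times\langle x_d\rangle$ be abelian, where $\overline G=\langle x_1,\ldots,x_{d-1}\rangle$, and put $e=e_d$. Take a model of $\overline G$, with field $\overline M$. By Lemmas~\ref{lem:enlarge} and~\ref{lem:units}, we may assume that its unit module $E$ has a summand $P^{|\overline G|}$.

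The even part of $\F_p[\overline G\rtimes\Gamma]$ has dimension $|\overline G|$. So there is a homomorphism $\theta:E\to\F_p[\overline G\rtimes\Gamma]$ whose image contains this even part. Then $\sigma$ acts by $-1$ on $\coker\theta$, so the admissible group $\overline G$ acts trivially on it. As $\coker\theta$ is a cyclic module, it has dimension at most $1$. By Lemma~\ref{lem:Chebotarev}(2), choose a prime $v_d$ that splits completely in $\overline M(\mu_e)$, with $\theta_{v_d}=\theta$. By \eqref{eq:ray}, the group $X_{v_d}$ attached to $\overline M$ is cyclic.

By \eqref{eq:no-odd-units} and $p\nmid h(K)$, the odd $p$-part of the ray class group of $K$ modulo $v_d$ is $\Z_p/(\Nm v_d-1)$. So there is a cyclic extension $K'/K$ of degree $e$, Galois over $F$ with odd group, that is totally ramified above $v_d$ and unramified elsewhere. The field $M:=\overline MK'$ gives a $G$-extension satisfying (2) and (3) of Definition~\ref{def:model}.

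Suppose that $p\mid h(M)$. Then there is an unramified extension $L/M$ of degree $p$, Galois over $\overline M$, with $\Gal(L/M)$ central in $\Gal(L/\overline M)$. Since $M/\overline M$ is cyclic, $\Gal(L/\overline M)$ is abelian, and so is a quotient of $X_{v_d}$. It is thus cyclic of order $pe$ and generated by inertia groups of order $e$, which is impossible. So we have a model of $G$.

\subsection{Central embedding problems}

\begin{lemma}\label{lem:lift}
Let $1\to A\to H\to\overline H\to1$ be a central extension of $p$-$\Gamma$-groups with $pA=0$. Suppose that $p\nmid h(K)$, and let $\overline\varphi:G_F\to\overline H\rtimes\Gamma$ be a homomorphism whose projection to $\Gamma$ cuts out $K$. Let $T$ be a finite set of primes of $F$ that split in $K$. For $v\in T$, let $\psi_v:D_v\to H$ be a lift of $\overline\varphi|_{D_v}$.
\begin{enumerate}
\item Suppose that $A=\F_p$ is even and $\overline\varphi|_{G_K}$ is unramified outside $T$. Let $V$ be the group of $T$-units of $K$ modulo $p$-th powers. There is a $\sigma$-invariant linear form $\lambda$ on $V$ with the following property. For all but finitely many primes $w$ of $F$ that are inert in $K$, have $\Nm w\equiv1\bmod p$, and have residue symbol $\lambda$ on $V$, there is a lift $\varphi:G_F\to H\rtimes\Gamma$ of $\overline\varphi$ such that $\varphi|_{D_v}=\psi_v$ for $v\in T$, and $\varphi|_{G_K}$ is ramified outside $T$ exactly at $w$.
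\item Suppose that $A$ is odd and $\overline\varphi|_{G_K}$ is unramified outside $T\cup\{w\}$, where $w$ is inert in $K$ and $\Nm w\equiv1\bmod p$. Then there is a lift $\varphi$ of $\overline\varphi$ such that $\varphi|_{I_v}=\psi_v|_{I_v}$ for $v\in T$, and $\varphi|_{G_K}$ is unramified outside $T\cup\{w\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The obstruction to lifting lies in $H^2(F,A)$. This group embeds in $H^2(K,A)$, which embeds in $\prod_uH^2(K_u,A)$ by the Hasse principle for the Brauer group of $K(\mu_p)$. The local obstruction vanishes at the unramified primes, and above $T$ by assumption. In case (2), the obstruction at $w$ comes from $H^2(F_w,A)$. This group is dual to $\Hom_{D_w}(A,\mu_p)$, which is zero because Frobenius inverts $A$ and fixes $\mu_p$.

So there is a lift $\varphi_0$. We may multiply it by any cocycle $G_F\to A$. Every $\Gamma$-equivariant character $G_K\to A$ is the restriction of such a cocycle.

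We define a $\Gamma$-equivariant character $c=\sum_uc_u$ of
\[
U_T:=\prod_{u\mid T}K_u^\times\times\prod_{u\nmid T,\ u\text{ finite}}\calO_u^\times
\]
with values in $A$, using local class field theory. At the prime $u$ above $v\in T$ determined by $D_v$, let $c_u=\psi_v\varphi_0^{-1}$, and define $c_{\sigma u}$ by equivariance. In case (2) put $c_w=0$. At every other prime $u$, the restriction of $\varphi_0$ to $G_{K_u}$ differs from an unramified local lift by a character. So $\varphi_0^{-1}|_{I_u}$ defines a character $c_u$ of $\calO_u^\times$. These last characters are almost all zero, and they form an equivariant family because $\varphi_0$ is defined on $G_F$.

Since $p\nmid h(K)$, a character $U_T\to A$ that kills the $T$-units extends uniquely to the id\`ele class group of $K$. By uniqueness, the extension of an equivariant character is equivariant.

In case (1), put $\lambda=-c|_V$. Let $w$ be as in the statement and unramified for $\varphi_0$. The residue symbol at $w$ is $\sigma$-invariant because $\Nm w\equiv1\bmod p$. Its sum with $c$ kills the $T$-units, and twisting $\varphi_0$ by the resulting global character gives $\varphi$.

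In case (2), restrict $c$ to $\prod_u\calO_u^\times$. It kills $\calO_K^\times$ by \eqref{eq:no-odd-units}, so it extends to an equivariant global character in the same way. Twisting $\varphi_0$ by this character gives $\varphi$.
\end{proof}

\subsection{Nonabelian groups}

Let $G$ be nonabelian, and let $k$, $z$, $Z$ and $\overline G$ be as in Lemma~\ref{lem:layer}. Take a tight model $(\overline\varphi,T)$ of $\overline G$, with field $\overline M$. In this subsection $E$, $P$, $I$, $\nu$ and $\theta_w$ refer to $\overline M$ and $\overline G$. Put $m=|\overline G|$. By Lemmas~\ref{lem:enlarge} and~\ref{lem:units}, we may assume that
\[
E=P\varepsilon_1\oplus\cdots\oplus P\varepsilon_m\oplus E',
\]
where each $\varepsilon_j$ is fixed by $\sigma$ and generates a copy of $P$. The subgroup $\langle x_i\rangle$ of $G$ maps isomorphically onto $\overline\varphi(D_{v_i})$. This gives a lift $\psi_i:D_{v_i}\to\langle x_i\rangle\subset G$ of $\overline\varphi|_{D_{v_i}}$.

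\medskip
\emph{Step 1: choice of an auxiliary prime.} Apply Lemma~\ref{lem:lift}(1) to the central extension $G/Z^-\to\overline G$ and the images of the $\psi_i$. This gives a linear form $\lambda$ on $V$.

A $T$-unit of $K$ generates the $p$-th power of an ideal of $\overline M$, because the ramification indices above $T$ are divisible by $p$. Since $p\nmid h(\overline M)$, it is a unit times a $p$-th power. This defines a map $V\to E^{\overline G}$, which is injective because $\mu_p\not\subset\overline M$. Extend $\lambda$ to a $\sigma$-invariant linear form on $E$, and let
\[
\theta_0:E\to P,\qquad\theta_0(\varepsilon)=\sum_{g\in\overline G}\lambda(g^{-1}\varepsilon)\,g
\]
be the corresponding homomorphism.

After a linear change of the $\varepsilon_j$, we may assume that $\lambda(\nu\varepsilon_j)=0$ for $j<m$. Let $\theta:E\to P$ agree with $\theta_0$ on $P\varepsilon_m\oplus E'$ and send $\varepsilon_1,\ldots,\varepsilon_{m-1}$ to a spanning set of $I^+$. Both $\theta$ and $\theta_0$ kill $\nu\varepsilon_j$ for $j<m$. So they agree on $E^{\overline G}$, and in particular on $V$.

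By Lemma~\ref{lem:Chebotarev}(1), there are infinitely many primes $w$, inert in $K$ and with $\Nm w\equiv1\bmod p$, such that $\theta_w=\theta$. The residue symbol of such a prime on $V$ is $\lambda$. Since $P^+=\F_p\oplus I^+$, we also have
\begin{equation}\label{eq:even-small}
\dim(\coker\theta_w)^+\leq1.
\end{equation}

\emph{Step 2: the lift.} Choose such a $w$ for which Lemma~\ref{lem:lift}(1) applies. We obtain a lift of $\overline\varphi$ to $(G/Z^-)\rtimes\Gamma$ whose restriction to $D_{v_i}$ is the image of $\psi_i$. By Lemma~\ref{lem:lift}(2), it lifts further to $\varphi:G_F\to G\rtimes\Gamma$, with $\varphi(I_{v_i})=\langle x_i\rangle$ and with $\varphi|_{G_K}$ unramified outside $T\cup\{w\}$.

The map $\varphi$ is surjective because $Z\subset[G,G]$. Let $M$ be its field. The group $\varphi(I_w)$ is a nontrivial cyclic subgroup of $Z$, so it has order $p$. The inertia groups above $T$ have the same orders in $G$ and $\overline G$, so $M/\overline M$ is unramified outside $w$.

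\medskip
\emph{Step 3: $M$ has class number prime to $p$.} Suppose not. As before, there is an unramified extension $L/M$ of degree $p$, Galois over $F$, such that $C:=\Gal(L/M)$ is central in $H:=\Gal(L/K)$. We let $\sigma$ act on $H$ through an involution of $\Gal(L/F)$ lifting it.

We first show that $Y:=\Gal(L/\overline M)$ is abelian. It is generated by $C$, a lift $\tilde z\in\gamma_k(H)$ of $z$, and $[\tilde z,H]\subset\gamma_{k+1}(H)$. Since $\gamma_{k+2}(G)=1$, we have $\gamma_{k+3}(H)=1$. Since $k\geq2$, we get $[\gamma_k(H),\gamma_{k+1}(H)]\subset\gamma_{2k+1}(H)=1$. So these generators commute.

By \eqref{eq:ray}, $Y$ is generated by the inertia groups above $w$, which have order $p$. So $Y$ is a quotient of $\coker\theta_w$. The even part of $Y/C=Z$ already has dimension $1$. By \eqref{eq:even-small}, $C$ is odd.

In the exact sequence $H_2(G)\to C\to H^{\ab}\to G^{\ab}\to0$, the first map is therefore zero by \eqref{eq:balanced}. So $H^{\ab}$ is odd of order $p\prod_ie_i$.

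On the other hand, $p\nmid h(K)$, so $H^{\ab}$ is generated by the inertia groups above $T\cup\{w\}$. Frobenius at $w$ acts on the inertia group at $w$ by $\Nm w$, and on $H^{\ab}$ by $-1$. Since $\Nm w\equiv1\bmod p$, this inertia group has trivial image in $H^{\ab}$. The two inertia groups above $v_i$ have order $e_i$, and they have the same image in $H^{\ab}$ because $\sigma$ acts on it by inversion. Hence $|H^{\ab}|\leq\prod_ie_i$, a contradiction.

\medskip
By Lemma~\ref{lem:enlarge}, $G$ has a model. This completes the induction and proves the first assertion of Theorem~\ref{thm:exact}.

For the second assertion, necessity is Proposition~\ref{prop:bound} below, so we only need the groups in question to have bases. This is clear in exponent $p$. Suppose that $G$ has class at most $2$. The element $g^{-1}\sigma(g)$ is inverted by $\sigma$ and has the same image as $g^{-2}$ in $G^{\ab}$. So every element of $G^{\ab}$, say of order $e$, has a lift $x$ inverted by $\sigma$. Then $x^e$ is inverted by $\sigma$ and lies in the even group $[G,G]$, so $x^e=1$. Hence $G$ has a basis. \qed

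\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:split}}\label{sect:main}

We use the following known form of the presentation theorem. It is the equivariant version of Shafarevich's relation bound, and goes back to \cite{KV} for imaginary quadratic fields.

\begin{proposition}\label{prop:bound}
If $K$ is a CM field with $\mu_p\not\subset K$, then
\[
\dim H^2(G(K),\F_p)^-\leq\dim H^1(G(K),\F_p)^-.
\]
\end{proposition}

\begin{proof}
For the Galois group of the full maximal unramified extension of $K$, this inequality is \cite[Lemma~3.1]{Wil}, applied to the sign module over the real subfield of $K$. On passing to the maximal pro-$p$ quotient, $H^1$ is unchanged and $H^2$ is replaced by a subspace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ is balanced, then $G_n$ is balanced and has a basis by Lemma~\ref{lem:isoclinic}. So (a) implies (c) by Theorem~\ref{thm:exact}. Taking $K_0=\Q(i)$ shows that (c) implies (b). Finally, (b) implies (a) by Proposition~\ref{prop:bound} and Lemma~\ref{lem:isoclinic}.
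\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $\widehat G$ and $A$ be as in Lemma~\ref{lem:cover}. By Theorem~\ref{thm:exact}, there is a CM field $K$ with $\mu_p\not\subset K$ and $G(K)\simeq_\Gamma\widehat G$. For each element of a minimal generating set of $A$, choose a prime of the real subfield with that Frobenius in $\widehat G\rtimes\Gamma$. If $\Sigma$ is the set of these primes, then $G^\Sigma(K)=\widehat G/A=G$. This gives both upper bounds.

Conversely, suppose that $G^\Sigma(K)\simeq_\Gamma G$, and let $R$ be the kernel of $G(K)\to G$. An odd $G(K)$-invariant character of $R$ is determined by its value on one Frobenius element above each prime of $\Sigma$. The five-term sequence and Proposition~\ref{prop:bound} now give
\[
r^-(G)-d(G)\leq|\Sigma|+\dim H^2(G(K),\F_p)^--\dim H^1(G(K),\F_p)^-\leq|\Sigma|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Schur}]
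The group $G=\calG/\gamma_{2k}(\calG)$ is finite and admissible. Since $\gamma_{2k}(\calG)/\gamma_{2k+1}(\calG)$ is even, the five-term sequence embeds $H^2(G,\F_p)^-$ in $H^2(\calG,\F_p)$. So $G$ is balanced, and Theorem~\ref{thm:main} applies. If $\calG$ is finite, then $G=\calG$ for large $k$. Moreover $r^-(\calG)=d(\calG)\leq2$, because a Schur $\sigma$-group of generator rank at least $3$ is infinite \cite{KV}. The last claim follows from Theorem~\ref{thm:split}.
\end{proof}

\section{Comparison to previous results and conjectures}\label{sect:comparison}

\subsection{Ozaki's theorem}

The proofs in \cite{Oz,HMR} rest on cyclic extensions of degree $p$ that leave the tower group unchanged. The following elementary fact shows why we had to work with ramified extensions instead.

\begin{proposition}\label{prop:growth}
Let $K$ be a CM field with real subfield $F$, and suppose that $\mu_p\not\subset K$ and $\Cl(K)[p^\infty]^-\neq0$. If $F'/F$ is cyclic of degree $p$, then $|\Cl(KF')[p^\infty]^-|>|\Cl(K)[p^\infty]^-|$.
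\end{proposition}

\begin{proof}
On odd $p$-parts, the norm is surjective because $\Gal(KF'/K)$ is even. Extension of ideals is injective there because $(\calO_{KF'}^\times\otimes\Z_p)^-=0$. If the orders were equal, both maps would be bijective. But their composite is multiplication by $p$.
\end{proof}

Maire and Sankara \cite{MS} realize every finite $p$-group as a tower group with split primes. Theorem~\ref{thm:split} is a CM counterpart that prescribes complex conjugation and bounds the number of split primes.

\subsection{The Koch--Venkov theorem}

An imaginary quadratic field of $p$-class rank at least $3$ has an infinite $p$-class tower \cite{KV}. No bound of this kind that is independent of the degree holds for CM fields, even when the real subfield has class number prime to $p$. Indeed, by Theorem~\ref{thm:exact} every finite abelian $p$-group, with $\sigma$ acting by inversion, is the entire tower group of such a field.

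More generally, let $\Pi$ be a free pro-$p$ product of $d$ cyclic groups of order $p^n$, each inverted by $\sigma$. The argument for Corollary~\ref{cor:Schur} shows that $\Pi/\gamma_{2k}(\Pi)$ is balanced, and this group has a basis. So it is realized over $K_0$ for all $d$, $n$ and $k$. For each $d\geq2$ this gives finite towers of unbounded length.

\subsection{The nonabelian Cohen--Lenstra conjectures}\label{ss:limits}

The conjectures of \cite{BBH} and \cite{LW} predict that each finite Schur $\sigma$-group $\calG$ is the tower group of a positive proportion of imaginary quadratic fields. Corollary~\ref{cor:Schur} shows that the commutator structure of $\calG$ does occur over some totally real base, so no further constraint on it holds for all CM fields.

The cover cannot be removed by Theorem~\ref{thm:exact}. A finite Schur $\sigma$-group has $H_2(\calG)=0$. If it has a basis, then by Stallings' theorem \cite{St} it is a free pro-$p$ product of cyclic groups, and being finite it is cyclic. We do not know whether every balanced admissible $p$-$\Gamma$-group is itself the $p$-class tower group of a CM field.

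\end{document}
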